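\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Rbb{\mathbb{R}}
\def\Fc{\mathcal{F}}
\def\Csc{\mathscr{C}}

\title{The Game of Two Selves:\\ An Elementary Proof from the Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short proof of Xia's (2020) leader-follower representations of niveloidal preferences, including the uniqueness and maximality assertions. The proof starts from the axioms and invokes no representation, extension, or duality theorem. We also show that the original statement omits a continuity hypothesis and is false without it. The hypothesis we supply is necessary, so the proof covers every preference for which the original conclusion holds.
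\end{abstract}

\section{Introduction}

The Weak C-Independence Axiom comes from the study of variational preferences by Maccheroni, Marinacci and Rustichini (2006), MMR (2006) henceforth. Xia (2020, Theorem 3.4) kept this axiom, dropped uncertainty aversion, and represented the resulting \textit{niveloidal preferences} by
\begin{subequations}\label{eq:rep}
\begin{align}
V(f)&=\max_{c\in C}\min_{p\in\Delta}\left(\int u(f)\,dp+c(p)\right)\label{eq:maxmin}\\
&=\min_{b\in B}\max_{q\in\Delta}\left(\int u(f)\,dq-b(q)\right),\label{eq:minmax}
\end{align}
\end{subequations}
where $C$ and $B$ are families of convex penalties on the set $\Delta$ of probabilities. That proof obtains a niveloid from MMR (2006, Lemma 28), extends it, writes the extension as a maximum of concave niveloids, and applies convex duality to each of them. For finite state spaces, a representation of the form \eqref{eq:maxmin} is given by Chandrasekher, Frick, Iijima and Le Yaouanq (2022, Theorem 3), in work that goes back to 2019. Their proof starts from the same lemma of MMR (2006).

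A shorter ending is known. Once one has the inequality
\begin{equation}\label{eq:key}
V(f)-V(g)\ge\min_{s\in S}\big[u(f(s))-u(g(s))\big]\quad\mbox{for all acts }f,g,
\end{equation}
the affine penalties $p\mapsto V(g)-\int u(g)\,dp$ give \eqref{eq:maxmin} immediately. This device appears in Akian, Gaubert and Hochart (2018, Corollary 3.8), who extend a formula of Rubinov and Singer (2001), and in Jia, Xia and Zhao (2020, Theorem 3.1 and Remark 3.2). We use it unchanged. The real work therefore lies between the axioms and \eqref{eq:key}, and to quote Lemma 28 of MMR (2006) is to quote nearly the whole theorem.

The shortest earlier route that we know combines that lemma with the affine penalties. It takes $u$ from the mixture space theorem of Herstein and Milnor (1953) and then constructs certainty equivalents. For the functional $I(u(f))=V(f)$ it next derives the identity
$$I(\alpha\varphi+(1-\alpha)k)=I(\alpha\varphi)+(1-\alpha)k,$$
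and a separate result on niveloids turns this identity into \eqref{eq:key}. The last passage needs an argument because $u(X)$ may be bounded, so that dilations and translations can leave the domain of $I$. Niveloids on restricted domains are studied in Cerreia-Vioglio, Maccheroni, Marinacci and Rustichini (2014).

Our contribution is a direct derivation of \eqref{eq:key}, with two simplifications.
\begin{itemize}
\item We fit the mixture to the act and to the desired translation. \textit{One} application of Weak C-Independence then gives any feasible translation, however large and however close to the boundary, and one truncation gives \eqref{eq:key}. No interior point, limit, or extension is needed, and bounded and unbounded utilities are treated together (Lemma \ref{lma:key}).
\item Weak C-Independence ranks all equal steps along a segment of consequences alike. This yields independence on consequences in a few lines (Lemma \ref{lma:segment}). The classical calibration of von Neumann and Morgenstern (1947) then produces $u$, $V$, and the certainty equivalents together (Lemma \ref{lma:utility}), without the theorem of Herstein and Milnor.
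\end{itemize}

One correction to the statement is unavoidable. MMR (2006) assume mixture continuity, whereas Xia (2020) quotes their lemma under the weaker Archimedean Axiom. Under that axiom alone the theorem is false (Proposition \ref{prop:example}). We prove it under mixture continuity, and also under the original axioms plus a single closedness condition on constant acts, which the representations themselves imply.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:nive} contains the theorem, a discussion of continuity, and the game that the proof produces. The Appendices contain all the proofs.

\section{Preliminaries}\label{sec:pre}

We work with an algebra $\Sigma$ on a nonempty state space $S$ and a nonempty convex set $X$ of \textit{consequences} in a vector space. An \textit{act} is a finite-valued, $\Sigma$-measurable map from $S$ to $X$. The set of acts is $\Fc$. Mixtures are taken state by state, and $X$ is regarded as the set of constant acts.

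The finite-valued, $\Sigma$-measurable real functions form the space $B_0(\Sigma)$, and those with values in an interval $T$ form $B_0(\Sigma,T)$. For $u:X\to\Rbb$ we call $u(f)=u\circ f$ the \textit{profile} of $f$. A functional $I$ on $B_0(\Sigma,T)$ is a \textit{niveloid} if it is monotone and $I(\varphi+t)=I(\varphi)+t$ whenever $t\in\Rbb$ and both sides are defined.

The set $\Delta$ of finitely additive probabilities on $\Sigma$ carries the weakest topology that makes $p\mapsto\int\varphi\,dp$ continuous for each $\varphi\in B_0(\Sigma)$. Since $\Delta$ contains the point masses,
\begin{equation}\label{eq:dirac}
\min_{p\in\Delta}\int\varphi\,dp=\min\varphi,\qquad \max_{p\in\Delta}\int\varphi\,dp=\max\varphi.
\end{equation}
We write $\Csc$ for the class of convex, lower semi-continuous functions from $\Delta$ to $(-\infty,\infty]$. A family $C\subseteq\Csc$ is \textit{grounded} if $\sup_{c\in C}\min_{p\in\Delta}c(p)=0$.\footnote{Compactness of $\Delta$ justifies writing ``min'' and ``max'' over $\Delta$ for general members of $\Csc$. It plays no other role below.}

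\section{Niveloidal Preferences}\label{sec:nive}

Throughout, $\succsim$ is a binary relation on $\Fc$, with indifference $\sim$ and strict preference $\succ$.

\subsection{Representations}

The axioms of Xia (2020) are the following.

\begin{description}
\item[Axiom A1 (Weak Order)] \textit{$\succsim$ is complete and transitive, and $f\succ g$ for some acts $f,g$.}

\item[Axiom A2 (Monotonicity)] \textit{$f\succsim g$ whenever $f(s)\succsim g(s)$ in every state $s$.}

\item[Axiom A3 (Archimedean)] \textit{Whenever $f\succ g\succ h$, some $\alpha,\beta\in(0,1)$ satisfy $\alpha f+(1-\alpha)h\succ g\succ\beta f+(1-\beta)h$.}

\item[Axiom A4 (Weak C-Independence)] \textit{Given $f,g\in\Fc$ and $\alpha\in(0,1)$, if
$$\alpha f+(1-\alpha)x\succsim\alpha g+(1-\alpha)x$$
holds for one $x\in X$, then it holds for every $x\in X$.}
\end{description}

Note that, under A4, a change of $x$ also preserves indifference and strict preference. We add one condition, which involves constant acts only.

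\begin{description}
\item[Axiom A0 (Closedness)] \textit{For $x,y\in X$, the set $\{\alpha\in[0,1]\,|\,\alpha x+(1-\alpha)y\succsim y\}$ is closed.}
\end{description}

MMR (2006) assume \textit{mixture continuity}: for all $f,g,h\in\Fc$, the sets
$$\{\alpha\in[0,1]\,|\,\alpha f+(1-\alpha)g\succsim h\}\quad\mbox{and}\quad\{\alpha\in[0,1]\,|\,h\succsim\alpha f+(1-\alpha)g\}$$
are closed. This contains A0 as a special case. For a complete relation it also implies A3, with $\alpha$ near $1$ and $\beta$ near $0$.

\begin{theorem}\label{thm:main}
For a binary relation $\succsim$ on $\Fc$, the four conditions below are equivalent:
\begin{description}
\item[(i)] $\succsim$ satisfies A0--A4;
\item[(i$'$)] $\succsim$ satisfies A1, A2, A4, and mixture continuity;
\item[(ii)] $\succsim$ is represented by \eqref{eq:maxmin} for some nonconstant affine $u:X\to\Rbb$ and some grounded $C\subseteq\Csc$;
\item[(iii)] $\succsim$ is represented by \eqref{eq:minmax} for some nonconstant affine $u:X\to\Rbb$ and some grounded $B\subseteq\Csc$.
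\end{description}
When they hold, $u$ is unique up to a positive affine transformation, and each act $f$ is indifferent to some $x_f\in X$. Given $u$, the families
\begin{align*}
C^*&=\left\{c\in\Csc\,\left|\,\min_{p\in\Delta}\left(\int u(f)\,dp+c(p)\right)\le u(x_f)\mbox{ for all }f\in\Fc\right.\right\},\\
B^*&=\left\{b\in\Csc\,\left|\,\max_{q\in\Delta}\left(\int u(f)\,dq-b(q)\right)\ge u(x_f)\mbox{ for all }f\in\Fc\right.\right\}
\end{align*}
are the largest grounded families that can be used in (ii) and (iii), respectively.
\end{theorem}

\begin{proof} See Appendix \ref{sec:proofs}. \end{proof}

\subsection{The Role of Continuity}

In Xia (2020, Theorem 3.4), condition (i) consists of A1--A4 alone. The next proposition shows that these do not suffice.

\begin{proposition}\label{prop:example}
Let $X=[0,1]$, the set of lotteries over two prizes. For every $(S,\Sigma)$, some relation on $\Fc$ satisfies A1--A4 but neither (ii) nor (iii).
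\end{proposition}

\begin{proof} See Appendix \ref{sec:proofs}. \end{proof}

By Theorem \ref{thm:main}, a relation satisfying A1--A4 has the representations exactly when it satisfies A0. Thus A0 excludes the counterexamples and nothing else. It is automatic under the usual independence axiom on $X$, since the set in A0 is then $[0,1]$ or $\{0\}$. In particular, it holds for the invariant biseparable preferences of Xia (2020, Section 4).

\subsection{Interpretations: Benchmarks and States}

The proof gives the two games in the explicit form
$$V(f)=\max_{g\in\Fc}\min_{s\in S}\pi_f(g,s)=\min_{g\in\Fc}\max_{s\in S}\pi_f(g,s),$$
where $\pi_f(g,s)=u(x_g)+u(f(s))-u(g(s))$. The leader names a benchmark act $g$, and the follower names a state $s$. The payoff is the value of the benchmark plus the gain of $f$ over it in that state. Whichever self leads, it is optimal to name $f$ itself.

\appendix

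\section*{Appendix}

\section{Utilities and Niveloids}\label{sec:lemmas}

In this appendix we assume A0--A4 and prove \eqref{eq:key}. When consequences $x,y$ are given, we write
$$m_\lambda=\lambda x+(1-\lambda)y,\qquad\lambda\in[0,1].$$
The first lemma extends to $n$ steps the two-step argument by which MMR (2006) verify the midpoint axiom of Herstein and Milnor (1953).

\begin{lemma}\label{lma:segment}
Let $x,y,z\in X$ with $x\succsim y$. For $0<\delta<1$ and $0\le\mu<\lambda\le1$,
$$\delta x+(1-\delta)z\succsim\delta y+(1-\delta)z\qquad\mbox{and}\qquad m_\lambda\succsim m_\mu.$$
Both preferences are strict if $x\succ y$.
\end{lemma}

\begin{proof}
For $0\le\mu\le1-\delta$ and $w=m_{\mu/(1-\delta)}$, we have
$$m_{\mu+\delta}=\delta x+(1-\delta)w,\qquad m_\mu=\delta y+(1-\delta)w.$$
By A4, all the pairs $(m_{\mu+\delta},m_\mu)$ and $(\delta x+(1-\delta)z,\,\delta y+(1-\delta)z)$ are therefore ranked in the same way as $(m_\delta,y)$. It suffices to show that $m_\delta\succsim y$, strictly if $x\succ y$.

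The $n$ steps of the chain $y=m_0,m_{1/n},\dots,m_1=x$ are ranked alike. By A1, they are all indifferences if $x\sim y$ and all strict improvements if $x\succ y$. Hence $x\succsim m_r\succsim y$ for rational $r\in(0,1)$, strictly if $x\succ y$. By A0, $m_\delta\succsim y$ for every $\delta$. If $x\succ y$, choose a rational $r\in(0,\delta)$ and apply this last conclusion to the pair $(x,m_r)$, whose segment contains $m_\delta$. It gives $m_\delta\succsim m_r\succ y$.
\end{proof}

The second lemma is the classical calibration argument, applied to all acts at once.

\begin{lemma}\label{lma:utility}
Each act $f$ is indifferent to some $x_f\in X$. The relation $\succsim$ is represented by a function $V:\Fc\to\Rbb$ whose restriction $u$ to $X$ is nonconstant and affine. Such a $V$ is unique up to a positive affine transformation.
\end{lemma}

\begin{proof}
By A2, each act is ranked between its best and worst consequences. So by A1 we can fix consequences $z_1\succ z_0$, and the sets
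$$\Fc_{xy}=\{f\in\Fc\,|\,x\succsim f\succsim y\},\qquad x,y\in X,\quad x\succsim z_1\succ z_0\succsim y,$$
cover $\Fc$. Any two of them lie in a third.

Each $f\in\Fc_{xy}$ is indifferent to some $m_\lambda$. Otherwise, by Lemma \ref{lma:segment}, $[0,1]$ splits into a lower interval $L=\{\lambda\,|\,f\succ m_\lambda\}$ containing $0$ and an upper interval $U=\{\lambda\,|\,m_\lambda\succ f\}$ containing $1$. Axiom A3, applied to $x\succ f\succ m_\lambda$ and to $m_\lambda\succ f\succ y$, shows that $L$ has no maximum and $U$ has no minimum, which is impossible.

Write $f\sim m_{\Lambda(f)}$. By Lemma \ref{lma:segment}, $\Lambda$ is well defined and represents $\succsim$ on $\Fc_{xy}$. The same lemma lets us substitute indifferent consequences in a mixture, so
$$\alpha z+(1-\alpha)z'\sim\alpha m_{\Lambda(z)}+(1-\alpha)m_{\Lambda(z')}=m_{\alpha\Lambda(z)+(1-\alpha)\Lambda(z')}$$
for $z,z'\in X\cap\Fc_{xy}$ and $\alpha\in(0,1)$. Thus $X\cap\Fc_{xy}$ is convex and $\Lambda$ is affine on it. Conversely, any representation $W$ on $\Fc_{xy}$ that is affine on constant acts satisfies
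$$W(f)=W(m_{\Lambda(f)})=W(y)+\Lambda(f)\,[W(x)-W(y)].$$
Hence exactly one such $W$ has $W(z_0)=0$ and $W(z_1)=1$. By this uniqueness, the normalized functions agree on nested sets $\Fc_{xy}$. Together they define the required $V$, and it is the only one with this normalization.
\end{proof}

The third lemma is the main step. As in MMR (2006), A4 is applied to an indifference between an act and a constant. What shortens the argument is the choice of the mixture.

\begin{lemma}\label{lma:key}
Any $V$ and $u$ as in Lemma \ref{lma:utility} satisfy \eqref{eq:key}.
\end{lemma}

\begin{proof}
The set $T=u(X)$ is an interval, and the profiles of acts are exactly the members of $\Phi=B_0(\Sigma,T)$. By A2, $I(u(f))=V(f)$ defines a monotone functional on $\Phi$. It fixes constants, so $\min\chi\le I(\chi)\le\max\chi$ for $\chi\in\Phi$.

\begin{description}
\item[Translation.] We claim that $I(\chi+t)=I(\chi)+t$ whenever $t\in\Rbb$ and $\chi,\chi+t\in\Phi$. This is clear if $\chi$ is constant or $t=0$. By symmetry, assume that $\chi$ is nonconstant and $t>0$. Put
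$$a=\min\chi,\qquad a'=\max\chi+t,\qquad \alpha=1-\frac{t}{a'-a}\in(0,1).$$
The map $r\mapsto\alpha r+(1-\alpha)a$ takes $[a,a']\subseteq T$ bijectively onto $[\min\chi,\max\chi]$. So there are $\xi\in\Phi$ and $k\in T$ with
$$\chi=\alpha\xi+(1-\alpha)a,\qquad I(\chi)=\alpha k+(1-\alpha)a.$$
These two profiles belong to indifferent acts. Since $u$ is affine, A4 preserves the indifference when $a$ is replaced by $a'$. The replacement adds $(1-\alpha)(a'-a)=t$ to both profiles, which proves the claim.

\item[Truncation.] Given $\varphi,\psi\in\Phi$, put $t=\min(\varphi-\psi)$ and $\chi(s)=\max\{\psi(s)+t,\,\min\varphi\}$. Since $\psi+t\le\varphi$ and $\min\varphi-t\le\max\psi$,
$$\min\varphi\le\chi\le\varphi,\qquad\psi\le\chi-t\le\max\psi.$$
Thus $\chi$ and $\chi-t$ lie in $\Phi$, and
$$I(\varphi)\ge I(\chi)=I(\chi-t)+t\ge I(\psi)+t.$$
\end{description}
Taking $\varphi=u(f)$ and $\psi=u(g)$ gives \eqref{eq:key}.
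\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We noted (i$'$)$\Rightarrow$(i) before the theorem.

\begin{description}
\item[(i)$\Rightarrow$(ii) and (iii):] Take any $V$ and $u$ as in Lemma \ref{lma:utility}, so that $V(f)=u(x_f)$. For $g\in\Fc$, let
$$c_g(p)=V(g)-\int u(g)\,dp,\qquad b_g=-c_g.$$
These functions are affine and continuous, so they belong to $\Csc$. By \eqref{eq:dirac} and Lemma \ref{lma:key}, applied to $(f,g)$ and to $(g,f)$,
\begin{align*}
\min_{p\in\Delta}\left(\int u(f)\,dp+c_g(p)\right)&=V(g)+\min\big(u(f)-u(g)\big)\le V(f),\\
\max_{q\in\Delta}\left(\int u(f)\,dq-b_g(q)\right)&=V(g)+\max\big(u(f)-u(g)\big)\ge V(f).
\end{align*}
Hence $c_g\in C^*$ and $b_g\in B^*$ for all $g$. Both inequalities are equalities when $g=f$. By the definitions of $C^*$ and $B^*$, it follows that \eqref{eq:rep} holds with $C=C^*$ and $B=B^*$, the outer extrema being attained at $c_f$ and $b_f$. Taking $f$ constant in \eqref{eq:rep} shows that both families are grounded.

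\item[(ii) or (iii)$\Rightarrow$(i$'$):] For $\varphi\in B_0(\Sigma)$, let $J(\varphi)$ be, respectively,
$$\sup_{c\in C}\min_{p\in\Delta}\left(\int\varphi\,dp+c(p)\right)\quad\mbox{or}\quad\inf_{b\in B}\max_{q\in\Delta}\left(\int\varphi\,dq-b(q)\right).$$
Then $f\mapsto J(u(f))$ represents $\succsim$. The functional $J$ is monotone and commutes with the addition of constants, and $J(0)=0$ by groundedness. It is therefore finite, fixes constants, and satisfies $|J(\varphi)-J(\psi)|\le\max|\varphi-\psi|$. In particular, the nonconstant function $u$ represents $\succsim$ on $X$, and A1 and A2 follow. The Lipschitz bound gives mixture continuity, and A4 follows from
$$J\big(u(\alpha f+(1-\alpha)x)\big)=J(\alpha u(f))+(1-\alpha)u(x).$$

\item[Uniqueness and maximality:] Consider any representation as in (ii) or (iii), with $J$ as above. The function $V(f)=J(u(f))$ restricts to $u$ on $X$, so it is one of those in Lemma \ref{lma:utility}. This gives the uniqueness of $u$, and the first part of the proof shows that $C^*$ and $B^*$ can be used with this $u$. Finally, $J(u(f))=u(x_f)$ for all $f$, which implies $C\subseteq C^*$ in case (ii) and $B\subseteq B^*$ in case (iii).\qed
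\end{description}

\subsection{Proof of Proposition \ref{prop:example}}

Following Hamel (1905), extend $\{1,\sqrt2\}$ to a basis of $\Rbb$ over $\mathbb{Q}$, and take a $\mathbb{Q}$-linear map $\ell:\Rbb\to\Rbb$ with $\ell(1)=0$ and $\ell(\sqrt2)=1$. Then $\ell(r+n\sqrt2)=n$ for rational $r$ and integer $n$, so $\ell$ takes every integer value on every nonempty open interval. Fix $s_0\in S$ and define
$$f\succsim g\ \Leftrightarrow\ \ell(f(s_0))\ge\ell(g(s_0)).$$
Axioms A1 and A2 are immediate. Axiom A4 holds because, by additivity, the term $\ell((1-\alpha)x)$ cancels from the comparison. If $f\succ g\succ h$, then $f(s_0)\ne h(s_0)$, so the numbers $\alpha f(s_0)+(1-\alpha)h(s_0)$ with $\alpha\in(0,1)$ fill a nonempty open interval. There $\ell$ is unbounded above and below, which gives A3.

Under (ii) or (iii), a nonconstant affine $u$ would represent $\succsim$ on $X=[0,1]$. But $0\sim1$ forces $u(0)=u(1)$, so $u$ is constant, a contradiction.\qed

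\section*{References}

\begin{description}
\itemsep=0pt
\parskip=0pt

\item Akian, M., S. Gaubert, and A. Hochart (2018): ``Minimax Representation of Nonexpansive Functions and Application to Zero-Sum Recursive Games,'' \textit{Journal of Convex Analysis} 25, 225--240; arXiv:1605.04518.

\item Cerreia-Vioglio, S., F. Maccheroni, M. Marinacci, and A. Rustichini (2014): ``Niveloids and Their Extensions: Risk Measures on Small Domains,'' \textit{Journal of Mathematical Analysis and Applications} 413, 343--360.

\item Chandrasekher, M., M. Frick, R. Iijima, and Y. Le Yaouanq (2022): ``Dual-Self Representations of Ambiguity Preferences,'' \textit{Econometrica} 90, 1029--1061, and Supplement, Section S.1.1.

\item Hamel, G. (1905): ``Eine Basis aller Zahlen und die unstetigen L\"osungen der Funktionalgleichung $f(x+y)=f(x)+f(y)$,'' \textit{Mathematische Annalen} 60, 459--462.

\item Herstein, I.N., and J. Milnor (1953): ``An Axiomatic Approach to Measurable Utility,'' \textit{Econometrica} 21, 291--297.

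\item Jia, G., J. Xia, and R. Zhao (2020): ``Monetary Risk Measures,'' arXiv:2012.06751.

\item Maccheroni, F., M. Marinacci, and A. Rustichini (2006): ``Ambiguity Aversion, Robustness, and the Variational Representation of Preferences,'' \textit{Econometrica} 74, 1447--1498.

\item Rubinov, A.M., and I. Singer (2001): ``Topical and Sub-Topical Functions, Downward Sets and Abstract Convexity,'' \textit{Optimization} 50, 307--351.

\item von Neumann, J., and O. Morgenstern (1947): \textit{Theory of Games and Economic Behavior (2nd Edition)}. Princeton: Princeton University Press.

\item Xia, J. (2020): ``Decision Making under Uncertainty: A Game of Two Selves,'' arXiv:2012.07509.

\end{description}

\end{document}
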